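# A short proof of the asymptotic formula for soluble diagonal quadrics over a split quadric surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Wilson's asymptotic formula, of order $B^2\log\log B/\log B$, for the number of soluble diagonal quadrics parametrised by the surface $y_0y_1=y_2y_3$. The only deep analytic inputs are the Siegel–Walfisz theorem and the classical large sieve. The proof gives a secondary term and a smaller error term. It also corrects the leading constant, which is a single Euler product.

## 1. Introduction

Let $H$ be the naive height. Let $N(B)$ be the number of $y\in\mathbb P^3(\mathbb Q)$ with $H(y)\le B$ and $y_0y_1=y_2y_3$ such that neither $-y_0y_2$ nor $-y_0y_3$ is a square and the quadric
$$y_0x_0^2+y_1x_1^2+y_2x_2^2+y_3x_3^2=0$$
has a rational point. Zero counts as a square, so every $y_i$ is nonzero. The quadrics are therefore smooth, and the desingularisation used in [BLS, W1] plays no role.

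**Previous work.** Browning, Lyczak and Sarapin [BLS] showed that the count has order $B^2$ without the non-square conditions. They conjectured that $N(B)$ has order $B^2/\log B$. Wilson [W1, Theorem 1.1] discovered an extra factor $\log\log B$. His theorem reads
$$N(B)=c_W\frac{B^2\log\log B}{\log B}+O\Big(\frac{B^2\sqrt{\log\log B}}{\log B}\Big),\qquad c_W=\frac{935P+25P'}{36\pi^2},$$
where
$$P=\prod_{p>2}\Big(1+\frac1p\Big)^{-2}\Big(1+\frac2p+\frac4{p^2}+\frac2{p^3}+\frac1{p^4}\Big)$$
and $P'$ is the same product with the term $4/p^2$ deleted when $p\equiv3\pmod 4$.

Wilson's proof, which is the only one we know of, follows the character sum method of Friedlander and Iwaniec [FI]. It expresses $N(B)$ as a sum of Jacobi symbols in 40 variables and splits this sum into six regions. It relies on two further papers, on bilinear forms over hyperbolic regions [W3] and on a large sieve with Hooley neutralisers [W2], and on a computer calculation at the prime 2. For related results over projective spaces and toric bases, see [LRS, CKR, T].

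**Theorem.** *There is a real constant $c'$ such that, as $B\to\infty$,*
$$N(B)=\frac{B^2}{\log B}\Big(c\log\log B+c'+O\big((\log B)^{-1/3}\big)\Big),\qquad c=\frac{187}{6\pi^2}P .$$

**What is new.**

1. The proof is much shorter and uses only textbook results.
2. Wilson's error term is replaced by a secondary term and an error $O(B^2(\log B)^{-4/3})$.
3. The constant is corrected. Since $c=1122P/(36\pi^2)>c_W$, the formula in [W1] does not hold with its printed constant. The cause is a sign error in one local condition, which we identify in Section 8. Once it is repaired, Wilson's computation also gives $c$.

**The idea.** The problem is to count pairs of rationals $(a,b)$ whose Hilbert symbols are all trivial. We fix the variable $a$ of smaller height and count $b$. This count is an average of sums of multiplicative functions. One elementary lemma evaluates these sums, with an error controlled by a single parameter. For almost all $a$ the parameter is very small, even when $a$ is as large as $b$. The same lemma then averages the resulting constant over $a$. No bilinear forms occur, and all relative sizes of $a$ and $b$ are treated together.

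The individual devices are classical. Lemma 1 uses high moments in the large sieve, an idea going back to Linnik. Lemma 3 uses the elementary method of Selberg and Wirsing (see [Wi]). For norms of bounded height from a fixed field see [BN], and for short Euler products see [GS]. The way a product of two heights produces $\log\log B$ appears in an example in [LRS].

## 2. Notation and standard facts

For $r\in\mathbb Q^\times$, let $r^\flat$ be the squarefree integer in $r\,\mathbb Q^{\times2}$. If $r=\pm m/n$ in lowest terms, then $H(r)=\max(m,n)$. The symbol $\sum'$ denotes a sum over non-square rationals. Products over primes are taken in increasing order. Implied constants are absolute unless indicated, but need not be effective.

A *discriminant* is $1$ or the discriminant of a quadratic field. For a discriminant $d$, let $\chi_d$ be the associated primitive character of conductor $|d|$. Every discriminant is uniquely a product of pairwise coprime *prime discriminants*. These are $-4,8,-8$ at the prime $2$, and $(-1)^{(p-1)/2}p$ at an odd prime $p$. We write $D_a$ for the discriminant of $\mathbb Q(\sqrt a)$, so $|D_a|\le4H(a)^2$. For an arithmetic function $h$, put
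$$\psi(x,h)=\sum_{n\le x}h(n)\Lambda(n).$$

Besides the estimates of Chebyshev and Mertens, we use three standard facts.

* **Siegel–Walfisz** [IK, Chapter 5]. If $x\ge 3$ and $|d|\le(\log x)^A$, then $\psi(x,\chi_d)=\mathbf 1_{d=1}\,x+O_A(x/\log^2x)$.
* **The large sieve** [IK, Theorem 7.13]. With $\chi$ running over the primitive characters of conductor at most $Q$,
$$\sum_\chi\Big|\sum_{n\le N}c_n\chi(n)\Big|^2\le(N+Q^2)\sum_{n\le N}|c_n|^2 .$$
* **Hilbert symbols** [Se, Chapters III–IV]. The symbols $(a,b)_v=\pm1$ are symmetric and bimultiplicative, and $\prod_v(a,b)_v=1$. For every prime $p\nmid D_a$, including $p=2$,
$$(a,b)_p=\chi_{D_a}(p)^{v_p(b)}.\tag{1}$$
Call $(a,b)$ *split* if $(a,b)_v=1$ at all places $v$. By Hasse–Minkowski, this holds exactly when $x_0^2+abx_1^2-ax_2^2-bx_3^2$ has a nontrivial rational zero.

Put $a=-y_2/y_0$ and $b=-y_3/y_0$. Then $y=(1:ab:-a:-b)$ and $H(y)=H(a)H(b)$. So $N(B)$ counts split pairs of non-squares with $H(a)H(b)\le B$. Let $N_a(Y)$ be the number of non-squares $b$ with $H(b)\le Y$ and $(a,b)$ split. By symmetry,
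$$N(B)=\sideset{}{'}\sum_{H(a)\le\sqrt B}\Big(2N_a\big(B/H(a)\big)-N_a\big(\sqrt B\big)\Big).\tag{2}$$

## 3. Character sums over primes

For a discriminant $d\neq1$, put
$$R(d)=\sup_{x\ge1}\frac{\log^2(2x)}{x}\,|\psi(x,\chi_d)| .$$
Call $d$ *regular* if $R(d)\le(\log\log|d|)^3$, and *irregular* otherwise.

**Lemma 1.** *We have $R(d)\ll_\varepsilon|d|^\varepsilon$ for every $\varepsilon>0$, and $\sum_{d\text{ irregular}}|d|^{-1/4}<\infty$.*

*Proof.* For the first claim, use Siegel–Walfisz when $\log x\ge|d|^{\varepsilon/2}$, and $\psi(x,\chi_d)\ll x$ otherwise.

For the second, it suffices to show that, for large $Q$, all but $O(Q^{1/5})$ discriminants with $Q/2<|d|\le Q$ satisfy $R(d)\ll(\log\log Q)^2$. The same two estimates deal with all $x$ outside the interval
$$J=\big[(\log Q)^{100},\ \exp(Q^{1/100})\big].$$

Fix $x\in J$, and let $k\ge1$ be minimal with $x^k\ge Q^2$. Then $\psi(x,\chi)^k=\sum_{n\le x^k}c_n\chi(n)$, where
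$$0\le c_n\le\Big(\sum_{m\mid n}\Lambda(m)\Big)^k\le(k\log x)^k.$$
The large sieve gives $\sum_{|d|\le Q}|\psi(x,\chi_d)|^{2k}\le2(kx\log x)^{2k}$. Hence the number of $d$ with $|\psi(x,\chi_d)|>x/\log^2x$ is at most
$$2(k\log^3x)^{2k}\le2Q^{16/100}.$$
For $k=1$ the last inequality follows from $\log x\le Q^{1/100}$. For $k\ge2$ it follows from $x^k\le Q^4$, $k\le\log Q\le x^{1/100}$ and $\log^3x\le x^{1/100}$.

Apply this at the points $\exp(j^{1/4})\in J$ with $j\in\mathbb N$. There are at most $Q^{4/100}$ such points, so we exclude $O(Q^{1/5})$ discriminants in total. Every $x\in J$ lies within $O(x/\log^3x)$ of one of these points. Since $\Lambda(n)\le\log n$, every remaining $d$ satisfies $\psi(x,\chi_d)\ll x/\log^2x$ throughout $J$. ∎

For a non-square $a$, define
$$R_a=\big(\log\log(9|D_a|)\big)^3+\max_{d\mid D_a,\ d\ne1}R(d),$$
where $d$ runs over discriminants. Note that $R_a\ge1$.

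**Corollary 2.** *Let $X\ge3$ and $L=\log X$. The non-squares $a$ with $H(a)\le X$ satisfy $R_a\ll L^{1/20}$, except for a set $\mathcal E$ with $\sum_{a\in\mathcal E}R_a^2\ll X^2L^{-3}$.*

*Proof.* Let $\mathcal E$ consist of those $a$ for which $D_a$ has an irregular divisor $d$ with $|d|>L^6$. Use Lemma 1 with $\varepsilon=1/120$. Outside $\mathcal E$ it gives $R_a\ll L^{1/20}$. On $\mathcal E$ it gives $R_a\ll|d|^{1/120}$, where $d$ is an irregular divisor of $D_a$ with $|d|$ maximal.

If $a=\pm m/n$ and $d\mid D_a$, then the odd part of $d$ divides $mn$. So a given $d$ divides $D_a$ for only $O(\tau(|d|)X^2/|d|)$ values of $a$. By Lemma 1,
$$\sum_{a\in\mathcal E}R_a^2\ll X^2\sum_{d\text{ irregular},\ |d|>L^6}|d|^{-3/4}\ll X^2L^{-3}.\qquad∎$$

## 4. A mean value lemma

For a completely multiplicative function $h:\mathbb N\to[-1,1]$, put
$$M_h(Y)=\sum_{r\in\mathbb Q_{>0},\ H(r)\le Y}h(r^\flat).$$

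**Lemma 3.** *Let $R\ge1$ and $Y\ge2$. Suppose that $|\psi(x,h)-\kappa x|\le Rx/\log^2(2x)$ for all $x\ge1$.*

*(a) If $\kappa=0$, then $M_h(Y)\ll R^2Y^2/(\log Y)^3$.*

*(b) If $\kappa=\frac12$, then*
$$M_h(Y)=\frac{\mathfrak S(h)}{\pi}\frac{Y^2}{\log Y}+O\Big(\frac{R^2Y^2}{(\log Y)^{3/2}}\Big),\qquad \mathfrak S(h)=\prod_p\frac{p^2+2ph(p)+1}{p(p+1)}\ll R^2 .$$

*Proof.* We first estimate $S(x)=\sum_{n\le x}h(n)$ for $x>1$. Since $\log=1*\Lambda$,
$$S(x)\log x=\int_1^xS(t)\frac{dt}t+\sum_{mn\le x}h(m)h(n)\Lambda(n).\tag{3}$$
Splitting $x/m$ into dyadic ranges shows that
$$\sum_{m\le x/y}\frac1{m\log^2(2x/m)}\ll\frac1{\log 2y}\qquad(y\ge1).\tag{4}$$
The integral in (3) is $O(x)$. Summing over $n$ by the hypothesis, and using (4) with $y=1$, we get
$$S(x)\log x=\kappa x\sum_{m\le x}\frac{h(m)}m+O(Rx).\tag{5}$$

*The case $\kappa=0$.* By (5), $S(x)\ll Rx/\log 2x$. We feed this back into (3). Let $x\ge e^4$ and $y=\exp\sqrt{\log x}$, so that $y\le\sqrt x$. The integral is $O(Rx/\log x)$. The terms with $n\le y$ contribute at most
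$$\sum_{n\le y}\Lambda(n)|S(x/n)|\ll \frac{Rx\log y}{\log x}.$$
By (4), the terms with $n>y$ contribute at most
$$\sum_{m\le x/y}|\psi(x/m,h)-\psi(y,h)|\ll \frac{Rx}{\log y}.$$
Therefore
$$S(x)\ll Rx(\log x)^{-3/2}.\tag{6}$$
This bound is trivial for $1<x<e^4$.

*The case $\kappa=\frac12$.* Let $I(u)=\int_0^ue^{-t}S(e^t)\,dt$. By partial summation, $\sum_{m\le e^u}h(m)/m=I(u)+O(1)$. Thus (5) says that
$$uI'(u)=\tfrac12I(u)+O(R),\qquad\text{that is,}\qquad\big(u^{-1/2}I(u)\big)'\ll Ru^{-3/2}.$$
So $u^{-1/2}I(u)$ tends to a limit $2\alpha$, and $I(u)=2\alpha\sqrt u+O(R)$. Taking $u=1$ gives $\alpha\ll R$. Substituting back gives
$$S(x)=\frac{\alpha x}{\sqrt{\log x}}+O\Big(\frac{Rx}{\log x}\Big).\tag{7}$$

To find $\alpha$, let $s\to0^+$. By (7),
$$\sqrt s\sum_n\frac{h(n)}{n^{1+s}}=\sqrt s\,(1+s)\int_0^\infty e^{-su}I'(u)\,du\longrightarrow\alpha\sqrt\pi .$$
Square this and use $s\zeta(1+s)\to1$. The series $\sum_p(2h(p)-1)/p$ converges, by the hypothesis and the prime number theorem. Abel's theorem therefore lets us pass to the limit in the Euler product:
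$$\pi\alpha^2=\prod_p\Big(1-\frac1p\Big)\Big(1-\frac{h(p)}p\Big)^{-2}.\tag{8}$$

*From integers to rationals.* The function $\mathbf 1_{\gcd(m,n)=1}\,h((mn)^\flat)$ is multiplicative in the pair $(m,n)$. It is the Dirichlet convolution of $h(m)h(n)$ with the multiplicative function $w$ defined by
$$\sum_{i,j\ge0}w(p^i,p^j)U^iV^j=(1-h(p)U)(1-h(p)V)\Big(1+\frac{h(p)U+U^2}{1-U^2}+\frac{h(p)V+V^2}{1-V^2}\Big).$$
This series has no linear terms, and its coefficients are at most $4$ in absolute value. Hence
$$M_h(Y)=\sum_{k,l\ge1}w(k,l)S(Y/k)S(Y/l),\qquad\sum_{k,l\ge1}\frac{|w(k,l)|}{(kl)^{2/3}}\ll1.\tag{9}$$
In cases (a) and (b) respectively, we have for all $k\ge1$
$$S(Y/k)\ll\frac Yk\cdot\frac{Rk^{1/3}}{(\log Y)^{3/2}},\qquad S(Y/k)=\frac Yk\Big(\frac\alpha{\sqrt{\log Y}}+O\Big(\frac{Rk^{1/3}}{\log Y}\Big)\Big).$$
These follow from (6) and (7) when $k\le\sqrt Y$, and from $|S(x)|\le x$ when $k>\sqrt Y$.

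Inserting them in (9) proves (a). It also proves (b), with leading coefficient $\alpha^2\sum_{k,l}w(k,l)/(kl)\ll R^2$. Setting $U=V=1/p$ and using (8) shows that this coefficient is $\mathfrak S(h)/\pi$. ∎

## 5. Counting $b$ for fixed $a$

For $a\in\mathbb Q^\times$, let $\gamma_\infty(a)$ be $2$ if $a>0$ and $1$ if $a<0$. Put
$$\gamma_p(a)=\frac{p+1}{2p}\quad(p\mid D_a),\qquad\gamma_p(a)=\frac{p^2+p+1+p\chi_{D_a}(p)}{p(p+1)}\quad(p\nmid D_a).$$
For a non-square $a$, put
$$\gamma(a)=\frac2\pi\,\gamma_\infty(a)\prod_p\gamma_p(a).$$

**Proposition 4.** *For every non-square $a$ and every $Y\ge2$, we have $\gamma(a)\ll R_a^2$ and*
$$N_a(Y)=\gamma(a)\frac{Y^2}{\log Y}+O\bigg(R_a^2Y^2\Big(\frac{2^{-\omega(D_a)}}{(\log Y)^{3/2}}+\frac1{(\log Y)^3}\Big)\bigg).$$

*Proof.* Write $D=D_a=\prod_{\ell\mid D}d_\ell$, where $d_\ell$ is a prime discriminant at the prime $\ell$. Only $O(Y)$ squares have height at most $Y$, so we may include square $b$ in the count. Write $b=\epsilon r$ with $r>0$, and fix one of the $\gamma_\infty(a)$ signs $\epsilon$ with $(a,\epsilon)_\infty=1$.

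For each set $T$ of primes dividing $D$, define a completely multiplicative function $h_T$ by
$$h_T(p)=\prod_{\ell\in T}(a,p)_\ell\times\begin{cases}1,&p\mid D,\\ \frac12(1+\chi_D(p)),&p\nmid D.\end{cases}$$
By (1), $h_\varnothing(r^\flat)$ is the indicator of the condition that $(a,b)_p=1$ for all $p\nmid D$. The indicator that $(a,b)$ is split is therefore
$$h_\varnothing(r^\flat)\prod_{\ell\mid D}\frac{1+(a,b)_\ell}2=2^{-\omega(D)}\sum_T\Big(\prod_{\ell\in T}(a,\epsilon)_\ell\Big)h_T(r^\flat).\tag{10}$$
When $h_\varnothing(r^\flat)\ne0$, the product formula gives $\prod_{\ell\mid D}(a,b)_\ell=1$. So the empty set and the full set contribute equally to (10). These two sets are distinct because $a$ is not a square.

For $\ell\mid D$ and $p\nmid D$, equation (1) and the product formula give
$$(a,p)_\ell=(d_\ell,p)_\ell=(d_\ell,p)_p=\chi_{d_\ell}(p).$$
Put $d=\prod_{\ell\in T}d_\ell$. Then $h_T(p)=\frac12(\chi_d(p)+\chi_{D/d}(p))$ for $p\nmid D$, and so
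$$\psi(x,h_T)=\tfrac12\psi(x,\chi_d)+\tfrac12\psi(x,\chi_{D/d})+O\big(\sqrt x+\min(x,\log|D|)\big).$$
The error here is $O\big(x(\log\log(9|D|))^2/\log^2(2x)\big)$.

Thus Lemma 3 applies to $h_T$ with $R\ll R_a$. We have $\kappa=\frac12$ when $T$ is empty, and $\kappa=0$ when $T$ is neither empty nor full. Summing (10) over $r$ and $\epsilon$, part (a) gives
$$N_a(Y)=\gamma_\infty(a)\,2^{1-\omega(D)}M_{h_\varnothing}(Y)+O\big(R_a^2Y^2/(\log Y)^3\big).$$
Part (b) finishes the proof, since $2^{-\omega(D)}\mathfrak S(h_\varnothing)=\prod_p\gamma_p(a)$. ∎

## 6. Averaging over $a$

**Proposition 5.** *For $X\ge3$ and $L=\log X$,*
$$\sideset{}{'}\sum_{H(a)\le X}\gamma(a)=\frac c4\cdot\frac{X^2}L\big(1+O(L^{-1/3})\big).$$

*Proof.* We first expand the local factors in characters. For all $a\in\mathbb Q^\times$,
$$\gamma_p(a)=\lambda_p\,g(p)^{v_p(a^\flat)}\Big(1+\sum_d\beta_d\chi_d(a^\flat)\Big),\tag{11}$$
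where $d$ runs over the prime discriminants at $p$. For odd $p$ the coefficients are
$$\lambda_p=\frac{p^2+p+1}{p(p+1)},\qquad g(p)=\frac{(p+1)^2}{2(p^2+p+1)},\qquad\beta_d=\frac p{p^2+p+1},$$
and (11) holds because $\chi_{D_a}(p)=\big(\frac{a^\flat}p\big)=\chi_d(a^\flat)$. For $p=2$ they are
$$\lambda_2=\tfrac{23}{24},\qquad g(2)=\tfrac{18}{23},\qquad\beta_{-4}=\tfrac5{23},\qquad\beta_8=\beta_{-8}=\tfrac4{23}.$$
In this case both sides of (11) equal $\frac32$ if $a^\flat\equiv1\pmod8$, $\frac56$ if $a^\flat\equiv5\pmod 8$, and $\frac34$ otherwise.

Extend $g$ completely multiplicatively, and put $\lambda=\prod_p\lambda_p$. Extend $\beta$ multiplicatively to all discriminants, so that $\beta_1=1$ and $0<\beta_d\le2/|d|$.

Let $z=\exp(L^{1/5})$, and let $\mathcal D$ be the finite set of discriminants with no prime factor exceeding $z$. Keeping the last factor of (11) only for $p\le z$ replaces $\gamma(a)$ by
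$$\tilde\gamma(a)=\frac{2\lambda}\pi\,\gamma_\infty(a)\,g(|a^\flat|)\sum_{d\in\mathcal D}\beta_d\chi_d(a^\flat).$$
This is defined for squares too. It is a product of positive factors, and $\sum_{d\in\mathcal D}1/|d|\ll\log z$. Hence $0<\tilde\gamma(a)\ll\log z$.

*The mean of $\tilde\gamma$.* Summing over both signs of $a$ gives
$$\sum_{a\in\mathbb Q^\times,\ H(a)\le X}\tilde\gamma(a)=\frac{2\lambda}\pi\sum_{d\in\mathcal D}\beta_d\,(2+\chi_d(-1))\,M_{g\chi_d}(X).$$
Since $g(p)=\frac12+O(1/p)$, we have $\psi(x,g\chi_d)=\frac12\psi(x,\chi_d)+O(\sqrt x)$.

Every $d\in\mathcal D$ has $\log|d|\ll z$, so the regular ones satisfy $R(d)\ll\log^3z$. By Lemma 1, the sum of $R(d)^2/|d|$ over all irregular $d$ converges. By Lemma 3(a), the terms $d\ne1$ therefore contribute
$$\ll\frac{X^2}{L^3}\sum_{1\ne d\in\mathcal D}\frac{1+R(d)^2}{|d|}\ll\frac{X^2\log^7z}{L^3}=X^2L^{-8/5}.$$
Applying Lemma 3(b) to the term $d=1$, we obtain
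$$\sum_{a\in\mathbb Q^\times,\ H(a)\le X}\tilde\gamma(a)=\frac{6\lambda\mathfrak S(g)}{\pi^2}\cdot\frac{X^2}L+O(X^2L^{-3/2}).\tag{12}$$
Since $\lambda_pg(p)=(p+1)/(2p)$ for every $p$, the Euler factor of $\lambda\mathfrak S(g)$ is
$$\lambda_p\frac{p^2+1}{p(p+1)}+\frac1p=\begin{cases}\dfrac{187}{144},&p=2,\\[2mm]\dfrac{p^4+2p^3+4p^2+2p+1}{p^2(p+1)^2},&p>2.\end{cases}$$
So the coefficient in (12) is $187P/(24\pi^2)=c/4$.

*Comparison with $\gamma$.* For a non-square $a$, partial summation gives
$$\log\frac{\gamma(a)}{\tilde\gamma(a)}=\sum_{p>z}\frac{\chi_{D_a}(p)}p+O\Big(\frac1z\Big)\ll\frac{R_a}{\log^2z}.$$
Outside the set $\mathcal E$ of Corollary 2, this is $O(L^{1/20-2/5})$. For these $a$ we thus have $\gamma(a)=\tilde\gamma(a)(1+O(L^{-1/3}))$.

On $\mathcal E$ we use $\gamma(a)+\tilde\gamma(a)\ll R_a^2\log z$, which sums to $O(X^2L^{-2})$. The squares contribute $O(X\log z)$ to (12). Since $\tilde\gamma$ is positive, the proposition follows from (12). ∎

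## 7. Proof of the Theorem

Let $h$ be the completely multiplicative function with $h(p)=\frac12$. Then $2^{-\omega(D_a)}\le h(|a^\flat|)$, and $M_h(X)\ll X^2/\log X$ by Lemma 3(b). With Corollary 2 this gives, for $X\ge3$,
$$\sideset{}{'}\sum_{H(a)\le X}2^{-\omega(D_a)}R_a^2\ll X^2(\log X)^{-9/10},\qquad\sideset{}{'}\sum_{H(a)\le X}R_a^2\ll X^2(\log X)^{1/10}.$$

Now let $B$ be large and put $L=\log B$. Insert Proposition 4 in (2). In both terms of (2) we have $\sqrt B\le Y\le B/H(a)$. Summing over dyadic ranges of $H(a)$, the errors total
$$\ll B^2\sideset{}{'}\sum_{H(a)\le\sqrt B}\frac{R_a^2}{H(a)^2}\Big(\frac{2^{-\omega(D_a)}}{L^{3/2}}+\frac1{L^3}\Big)\ll B^2\Big(\frac{L^{1/10}}{L^{3/2}}+\frac{L^{11/10}}{L^3}\Big)\ll B^2L^{-7/5}.$$
By Proposition 5, the main terms of $N_a(\sqrt B)$ sum to $O(B^2L^{-2})$. Put
$$G(u)=\sideset{}{'}\sum_{H(a)\le e^u}\frac{\gamma(a)}{H(a)^2}.$$
Using $\frac1{L-u}=\frac1L\big(1+\frac u{L-u}\big)$ with $u=\log H(a)$, we obtain
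$$N(B)=\frac{2B^2}L\Big(G(L/2)+\int_0^{L/2}\frac u{L-u}\,dG(u)+O(L^{-2/5})\Big).\tag{13}$$

By Proposition 5 and partial summation, there is a constant $c'$ such that
$$G(u)=\frac c2\log u+\frac{c'}2+O(u^{-1/3})\qquad(u\ge2).$$
The range $u\le2$ contributes $O(1/L)$ to the integral in (13). On the remaining range we integrate the error term of $G$ by parts. The integral is then
$$\frac c2\int_2^{L/2}\frac{du}{L-u}+O(L^{-1/3})=\frac c2\log2+O(L^{-1/3}).$$
Substituting in (13) gives
$$N(B)=\frac{B^2}L\big(c\log L+c'+O(L^{-1/3})\big).\qquad∎$$

## 8. The constant in Wilson's paper

This section is not needed for the proof, and it uses the notation of [W1]. That paper studies the quadrics
$$-\delta_rt_0t_2x_0^2+t_1t_3x_1^2+\delta_rt_1t_2x_2^2-t_0t_3x_3^2=0,\qquad\delta_1=1,\quad\delta_2=-1,$$
with positive integers $t_i$. Suppose that the $t_i$ are odd, squarefree and pairwise coprime. For $p\mid t_2t_3$, Lemma 5.1(d) of [W1] gives the condition for $p$-adic solubility as $\big(\frac{\delta_rt_0t_1}p\big)=1$. The correct condition is $\big(\frac{t_0t_1}p\big)=1$.

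For example, take $r=2$ and $\mathbf t=(13,1,3,1)$. The quadric
$$39x_0^2+x_1^2-3x_2^2-13x_3^2=0$$
has the rational point $(0:4:1:1)$, although $\big(\frac{-13}3\big)=-1$.

Wilson's constant is the sum $2\mathfrak C_{1,2}+2\mathfrak C_{1,3}+\mathfrak C_{2,2}+\mathfrak C_{2,3}$, and the extra sign affects only the last term. For the others he finds
$$\mathfrak C_{1,2}=\mathfrak C_{1,3}=\mathfrak C_{2,2}=\frac{187}{36\pi^2}P=\frac c6 .$$
These terms arise from expanding the product of $\frac12(1+(a,b)_p)$ over the odd primes dividing $a^\flat b^\flat$. Choosing $1$ in every factor gives $\mathfrak C_{r,2}$, and choosing the symbol in every factor gives $\mathfrak C_{r,3}$. Solubility at $2$ and $\infty$ has already been imposed, so the product formula makes these two choices equal. With the sign repaired, $\mathfrak C_{2,3}$ is therefore also $c/6$, and the total is $c$.
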